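\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cale}{\mathcal{E}}
\newcommand{\calf}{\mathcal{F}}

\title[Splitting for tilings and spectral sets]{Splitting on all scales for integer tilings and spectral sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
{\L}aba and Londner used splitting to prove the Coven-Meyerowitz condition (T2) for tilings $A\oplus B=\ZZ_M$ when $M$ has a large prime factor. Prajapati has since proved (T2) in general. We go further in two directions. With no hypothesis on $M$, we show that splitting is uniform in every direction and on every scale, and deduce a two-sided strengthening of (T2). We then develop splitting for spectral pairs and prove a large prime theorem for spectral sets. This gives Fuglede's conjecture in $\ZZ_M$ whenever $M$ has at most one repeated prime factor, and for $M=p_1^{n_1}p_2^{n_2}p_3^{n_3}$ with $p_1>2p_2^{n_2-1}p_3^{n_3-1}$. In any cyclic group, spectral sets of cardinality $2^aq^b$ with $q$ prime are tiles.
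\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A finite set $A\subset\ZZ$ is a \emph{tile} if $\ZZ$ can be partitioned into translates of $A$. Such partitions are periodic \cite{New}, so they correspond to tilings $A\oplus B=\ZZ_M$, in which each element of $\ZZ_M$ equals $a+b$ for exactly one pair $(a,b)\in A\times B$. For $s|M$, we write $\Phi_s|A$ if the cyclotomic polynomial $\Phi_s$ divides the mask polynomial $A(X)=\sum_{a\in A}X^a$. In any tiling,
\begin{equation}\label{e-basic}
\Phi_s|A\ \hbox{ or }\ \Phi_s|B\qquad\hbox{for all }s|M,\ s>1.
\end{equation}
Let $S_A$ be the set of prime powers $s|M$ with $\Phi_s|A$. Coven and Meyerowitz \cite{CM} introduced two conditions:

\smallskip
{\it (T1) $|A|=\prod_{s\in S_A}\Phi_s(1)$;}

\smallskip
{\it (T2) $\Phi_{s_1\dots s_k}|A$ whenever $s_1,\dots,s_k\in S_A$ are pairwise coprime.}
\smallskip

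\noindent
They proved that these conditions together imply tiling, that (T1) is necessary, and that (T2) is necessary if $|A|$ has at most two prime factors.

Let $D(M)$ be $M$ divided by the product of its distinct prime factors. The main theorem of {\L}aba and Londner in \cite{LL} passes (T2) from tilings whose period divides $M_1$ to tilings of period $p^nM_1$, provided that $p\nmid M_1$ is a prime with $p>D(M_1)$. The size condition is used to show that all fibers in the $p$ direction \emph{split} in the same way. In September 2026, Prajapati \cite{Pra} proved (T2) for all tiles. Another proof, by Li et al., is reported in \cite{SW}; we have not seen it.

Our first theorem holds for every $M$ and constrains the two tiles jointly.

\begin{theorem}\label{thm-tiles}
Let $A\oplus B=\ZZ_M$.
\begin{itemize}
\item[(i)] {\bf (Two-sided (T2))} Let $s,t|M$ with $st>1$. Assume that each prime power $p^\alpha\parallel s$ that does not divide $t$ lies in $S_A$, and that each prime power $p^\alpha\parallel t$ that does not divide $s$ lies in $S_B$. Then $\Phi_s|A$ or $\Phi_t|B$.
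\item[(ii)] {\bf (Oriented divisor exclusion)} If $(a,b)$ and $(a',b')$ are distinct elements of $A\times B$, then there is a prime power $p^\alpha|M$ such that
$$
p^\alpha\in S_A,\qquad p^{\alpha-1}\parallel a-a',\qquad p^\alpha\mid b-b',
$$
or such that this holds with the two tiles interchanged.
\end{itemize}
\end{theorem}

Part (i) reduces to (\ref{e-basic}) when $s=t$, and to (T2) when $t=1$. Part (ii) sharpens Sands's theorem (Theorem \ref{thm-sands} below). We also obtain the structural conclusions behind the main theorem of \cite{LL} for every prime, large or not.

\begin{corollary}\label{cor-slab}
Let $A\oplus B=\ZZ_M$, where $M=p^nM_1$, $n\geq1$ and $p\nmid M_1$. Label the tiles so that $\Phi_{p^n}|A$. Then:
\begin{itemize}
\item[(i)] $p^n|b-b'$ whenever $a,a'\in A$ and $b,b'\in B$ satisfy $a+b\equiv a'+b'$ mod $M/p$;
\item[(ii)] for each $d|M_1$, either $\Phi_{p^nd}|A$ or $\Phi_d\Phi_{pd}\cdots\Phi_{p^{n-1}d}|B$;
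\item[(iii)] there are a partition $A=A_0\cup\dots\cup A_{p-1}$ and an element $h$ of order $p$ such that $A_\nu+B=A_0+B+\nu h$ for all $\nu$.
\end{itemize}
\end{corollary}

In the language of \cite{LL}, part (i) is uniform $(B,A)$ splitting parity. It answers the question at the end of \cite[Section 4]{LL}. Part (ii) is the slab reduction condition of \cite[Theorem 6.5]{LL1}. This was expected to hold in some direction when $M$ has three prime factors (see \cite[Section 7.2]{LL}); in fact it holds in every direction for every $M$. Part (iii) says that factorizations of cyclic groups are quasi-periodic in the sense of Haj\'os, which can fail in non-cyclic groups \cite{Sands74}.

We now turn to Fuglede's conjecture \cite{Fug}. Sets $A,\Lambda\subset\ZZ_M$ with $|A|=|\Lambda|\geq1$ form a \emph{spectral pair} if the matrix $(e^{2\pi i a\lambda/M})_{a\in A,\lambda\in\Lambda}$ has orthogonal rows. We then call $A$ \emph{spectral}. The conjecture for $\ZZ_M$ is that the spectral sets are exactly the tiles. Its validity for all $M$ is equivalent to the conjecture on $\RR$, by \cite{DL}, \cite{FS}. Tiles are spectral, by (T2) and \cite[Theorem 1.5]{L}.

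The converse is open. It has been proved for $M=p^nqr$ \cite{Zh}, for $M=p^2q^2r$ with $r>p^2q^2$ \cite{FKMS}, for square-free $M$ with rapidly growing prime factors \cite{Som}, for all square-free $M$ (Tan and Zhang \cite{TZ}), and for $M=p^aq^b$ (Song and Wang \cite{SW}). Our second theorem is a large prime theorem for this converse. The statement that passes through the induction is a finite form of the universal tiling property; compare \cite{FMM}.

\begin{definition}
We say that $U(M,N)$ holds if for every $N$-element set $\Lambda\subset\ZZ_M$ there is a set $B$ such that $A\oplus B=\ZZ_M$ for all $A$ that form a spectral pair with $\Lambda$. We say that $M$ has \emph{property (U)} if $U(M,N)$ holds for all $N$.
\end{definition}

Property (U) thus implies Fuglede's conjecture in $\ZZ_M$. Put $D^*(M)=D(M)$ for odd $M$, and $D^*(M)=2D(M)$ for even $M$.

\begin{theorem}\label{thm-spectral}
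Let $M=p^nM_1$, where $p\nmid M_1$ is prime and $n\geq1$. If $M_1$ has property (U) and
$$
p>D^*(M_1),
$$
then $M$ has property (U). In particular, a subset of $\ZZ_M$ is then spectral if and only if it tiles $\ZZ_M$.
\end{theorem}

\begin{corollary}\label{cor-moduli}
Assume that $M_0$ has at most one repeated prime factor, or at most two distinct prime factors. Let $q_1,\dots,q_L$, with $L\geq0$, be distinct primes not dividing $M_0$, and let $\beta_1,\dots,\beta_L\geq1$. If
$$
q_j>D^*\big(M_0q_1^{\beta_1}\cdots q_{j-1}^{\beta_{j-1}}\big)\quad\hbox{for }j=1,\dots,L,
$$
then $M=M_0q_1^{\beta_1}\cdots q_L^{\beta_L}$ has property (U), and Fuglede's conjecture holds in $\ZZ_M$.
\end{corollary}

The corollary covers all the moduli listed above. The two-prime case is an input, taken from \cite{SW}. With $m$ square-free and coprime to the other factors, the new families include:
\begin{itemize}
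\item all $M=p^nm$;
\item all odd $M=p^2q^nm$ with $p<q$;
\item $M=p_1^{n_1}p_2^{n_2}p_3^{n_3}$ with $p_1>p_2^{n_2-1}p_3^{n_3-1}$, this bound being doubled if $p_2p_3$ is even.
\end{itemize}
The first family alone has natural density about $0.94$, against $0.61$ for the square-free integers. We can also place the hypothesis on the cardinality.

\begin{corollary}\label{cor-size}
Let $A\subset\ZZ_M$ be spectral. If $|A|$ has at most one odd prime factor, or if $M$ is odd and $|A|$ has at most two prime factors, then $A$ tiles $\ZZ_M$.
\end{corollary}

We do not prove Fuglede's conjecture for all $M$. That would require removing the size condition from Theorem \ref{thm-spectral}, and we have not been able to do so. For tilings, a congruence modulo $p$ forces splitting to be uniform. For spectral pairs we use a norm estimate instead, and this is where $p$ must be large. The extra factor in $D^*$ arises because Lemma \ref{lem-spectral-split} needs an odd prime.

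Splitting and its dichotomy are due to {\L}aba and Londner \cite{LL}. The idea of forcing a common orientation by reduction modulo $p$ is Prajapati's, and the case $\alpha=1$ of Theorem \ref{thm-uniform} and Lemma \ref{lem-shift} is essentially contained in \cite{Pra}. What we add is a direct argument on every scale, and the two-sided consequences. On the spectral side, the closest work is that of Tan and Zhang \cite{TZ}, who used a block decomposition of the character matrix to eliminate an odd prime $p\parallel M$ not dividing $|A|$. Their elimination theorem corresponds to the case $n=1$ of Proposition \ref{prop-reduction}(a). Commuting row and column projections also appear in \cite{SW}.

\section{Notation and preliminaries}

We work in one direction at a time, writing $M=p^nM_1$ with $p$ prime, $n\geq1$ and $p\nmid M_1$. We identify $x\in\ZZ_M$ with its pair of residues $(x_p,\bar x)\in\ZZ_{p^n}\times\ZZ_{M_1}$. The \emph{$j$-th digit} of $x$ is the coefficient of $p^{j-1}$ in the base $p$ expansion of $x_p\in\{0,\dots,p^n-1\}$. The $p$-adic valuation on $\ZZ$ is denoted by $v_p$.

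A \emph{$p^\alpha$-class} of $C\subset\ZZ_M$ is the intersection, possibly empty, of $C$ with a residue class modulo $p^\alpha$. Each $p^{\alpha-1}$-class is made up of $p$ classes modulo $p^\alpha$, its \emph{children}. For $Y\subset\ZZ_M$ and a character $\chi$ of $\ZZ_{M_1}$, put
$$
Y[\chi]=\sum_{y\in Y}\chi(\bar y).
$$

\begin{lemma}\label{lem-cyclo}
Let $\chi$ have order $d$, and let $1\leq\alpha\leq n$. Then $\Phi_{p^\alpha d}|C$ if and only if, in each $p^{\alpha-1}$-class of $C$, all $p$ children $Y$ have the same value of $Y[\chi]$.
\end{lemma}

\begin{proof}
Let $\theta$ be a primitive $p^\alpha$-th root of unity, and let $Y_u$ be the $p^\alpha$-class of $C$ with residue $u$. The character $x\mapsto\theta^x\chi(\bar x)$ has order $p^\alpha d$. Hence $\Phi_{p^\alpha d}|C$ if and only if $\theta$ is a root of $\sum_{0\leq u<p^\alpha}Y_u[\chi]X^u$. The coefficients lie in $\QQ(e^{2\pi i/d})$, over which $\Phi_{p^\alpha}(X)=\sum_{j<p}X^{jp^{\alpha-1}}$ is irreducible. A polynomial of degree less than $p^\alpha$ is a multiple of $\Phi_{p^\alpha}$ exactly when its coefficients have period $p^{\alpha-1}$.
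\end{proof}

For $J\subset\{1,\dots,n\}$, let $Y^J$ be the set of elements of $Y$ whose $j$-th digit is $0$ for all $j\in J$.

\begin{lemma}\label{lem-thin}{\bf (Thinning)}
Let $\chi$ have order $d$, let $0\leq t\leq n$, and let $J\subset\{t+1,\dots,n\}$. Assume that $\Phi_{p^jd}|C$ for all $j\in J$. If $Y$ is a union of $p^t$-classes of $C$, then $Y[\chi]=p^{|J|}\,Y^J[\chi]$.
\end{lemma}

\begin{proof}
Impose the digit conditions in increasing order. Before the one at $j$ is imposed, the current set is a union of $p^{j-1}$-classes of $C$. We keep one child of each, which divides the sum by $p$ by Lemma \ref{lem-cyclo}.
\end{proof}

We need two classical facts about tilings.

\begin{theorem}\label{thm-sands}
Let $A\oplus B=\ZZ_M$.
\begin{itemize}
\item[(i)] {\rm (Sands \cite{Sands})} If $a,a'\in A$ and $b,b'\in B$ satisfy $(a-a',M)=(b-b',M)$, then $a=a'$ and $b=b'$.
\item[(ii)] {\rm (\cite[Lemma 2.1]{CM})} The sets $S_A$ and $S_B$ partition the prime powers dividing $M$, and $S_A$ contains exactly $v_p(|A|)$ powers of each prime $p$.
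\end{itemize}
\end{theorem}

\section{Splitting for tilings}

Let $A\oplus B=\ZZ_M$, and write $z=a(z)+b(z)$ for the representation of $z\in\ZZ_M$. Fix $1\leq\alpha\leq n$. A \emph{segment} is a coset of $p^{\alpha-1}M_1\ZZ_M$. For $\alpha=n$, segments are the fibers of \cite{LL}, and the next lemma is the splitting lemma of that paper.

\begin{lemma}\label{lem-segment}{\bf (Splitting for segments)}
On each segment $Z$, exactly one of the functions $a(z)$ and $b(z)$ is constant modulo $p^\alpha$.
\end{lemma}

\begin{proof}
Let $z,z'\in Z$ be distinct. The differences $a(z)-a(z')$ and $b(z)-b(z')$ add up to a multiple of $M_1$, so they have the same gcd with $M_1$. By Theorem \ref{thm-sands}(i), their gcds with $p^n$ are different. The smaller of these is $(z-z',p^n)\geq p^{\alpha-1}$, so the larger is at least $p^\alpha$.

Thus every pair in $Z$ satisfies one of the two equivalence relations $a(z)\equiv a(z')$ and $b(z)\equiv b(z')$ mod $p^\alpha$. It follows that one of these relations holds for all pairs. They cannot both do so, since $z$ is not constant modulo $p^\alpha$ on $Z$.
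\end{proof}

\begin{theorem}\label{thm-uniform}{\bf (Uniform splitting)}
If $p^\alpha\in S_A$, then $b(z)$ is constant modulo $p^\alpha$ on every segment.
\end{theorem}

\begin{proof}
Fix a residue $c$ modulo $p^{\alpha-1}$. For $y\in\ZZ_{M_1}$, let $Z_y$ be the segment of all $z$ with $z\equiv c$ mod $p^{\alpha-1}$ and $\bar z=y$. It has $L=p^{n-\alpha+1}$ elements. Let $R$ be the set of $y$ such that $a(z)$ is constant modulo $p^\alpha$ on $Z_y$. We must show that $R$ is empty.

Let $\theta$ be a primitive $p^\alpha$-th root of unity, and define
$$
f(y)=\frac1L\sum_{z\in Z_y}\theta^{a(z)},\qquad g(y)=\frac1L\sum_{z\in Z_y}\theta^{b(z)}.
$$
We have $\sum_{z\in Z_y}\theta^z=0$. Hence, by Lemma \ref{lem-segment}, $f(y)$ is a power of $\theta$ and $g(y)=0$ for $y\in R$, while the reverse holds for $y\notin R$. Let $\mathfrak p$ be a prime ideal of $\ZZ[e^{2\pi i/M}]$ containing $p$. Since $\theta\equiv1$ mod $\mathfrak p$,
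\begin{equation}\label{e-modp}
f\equiv \mathbf 1_R,\qquad g\equiv 1-\mathbf 1_R\pmod{\mathfrak p}.
\end{equation}

For a character $\chi$ of $\ZZ_{M_1}$ of order $d$, write $\widehat f(\chi)=\sum_yf(y)\chi(y)$. Then
$$
L\widehat f(\chi)=\sum_{b\in B}\chi(\bar b)\sum_{\substack{a\in A\\ a\equiv c-b\ (p^{\alpha-1})}}\theta^a\chi(\bar a).
$$
If $\Phi_{p^\alpha d}|A$, each inner sum is zero by Lemma \ref{lem-cyclo}, so that $\widehat f(\chi)=0$. Likewise, $\Phi_{p^\alpha d}|B$ implies $\widehat g(\chi)=0$. One of the two holds by (\ref{e-basic}).

For nontrivial $\chi$, (\ref{e-modp}) gives $\widehat f(\chi)\equiv\widehat{\mathbf 1_R}(\chi)\equiv-\widehat g(\chi)$, and therefore $\widehat{\mathbf 1_R}(\chi)\in\mathfrak p$. The same conclusion holds for trivial $\chi$, since then $\widehat f(\chi)=0$ by the assumption $p^\alpha\in S_A$. By Fourier inversion, $M_1\mathbf 1_R(y)\in\mathfrak p$ for all $y$. As $p\nmid M_1$, the set $R$ is empty.
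\end{proof}

\begin{lemma}\label{lem-shift}{\bf (Shifting planes)}
Let $p^\alpha\in S_A$, and let $\psi(b)=b+h(b)$, where $h(b)\in p^{\alpha-1}M_1\ZZ_M$ depends only on $b$ modulo $p^\alpha$. Then $\psi$ is injective on $B$, $A\oplus\psi(B)=\ZZ_M$, and $S_{\psi(B)}=S_B$.
\end{lemma}

\begin{proof}
By Theorem \ref{thm-uniform}, the map $z\mapsto z+h(b(z))$ translates each segment onto itself. Hence $(a,b)\mapsto a+\psi(b)$ is a bijection from $A\times B$ to $\ZZ_M$. The last claim follows from Theorem \ref{thm-sands}(ii).
\end{proof}

\section{Proof of Theorem \ref{thm-tiles} and Corollary \ref{cor-slab}}

\begin{proof}[Proof of Theorem \ref{thm-tiles}(i)]
We induct on the number of primes that have different exponents in $s$ and $t$. If there are none, the claim is (\ref{e-basic}). Otherwise, by symmetry, we may assume that $p^\alpha\parallel s$ and $t=p^\gamma d$, with $\gamma<\alpha$ and $d|M_1$. By hypothesis, $p^\alpha\in S_A$.

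Suppose that $\Phi_t\nmid B$, and let $\chi$ have order $d$. Since $\gamma\leq\alpha-1$, the value of $B(X)$ at a suitable primitive $t$-th root of unity is a linear combination of the numbers $Y[\chi]$, where $Y$ runs over the $p^{\alpha-1}$-classes of $B$. So $Y[\chi]\neq0$ for one such class.

Apply Lemma \ref{lem-shift} to the map $\psi$ that replaces the $\alpha$-th digit by $0$. The set $\psi(Y)$ is a $p^{\alpha-1}$-class of $\psi(B)$ with only one nonempty child, and $\psi(Y)[\chi]=Y[\chi]\neq0$. By Lemma \ref{lem-cyclo}, $\Phi_{p^\alpha d}\nmid\psi(B)$. The inductive assumption applies to the tiling $A\oplus\psi(B)$ and the pair $(s,p^\alpha d)$, and gives $\Phi_s|A$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-tiles}(ii)]
Suppose that no such prime power exists. Let $p^n\parallel M$ satisfy $(a-a',p^n)\neq(b-b',p^n)$. By symmetry, assume that $p^{\alpha-1}\parallel b-b'$ and $p^\alpha|a-a'$, with $\alpha\leq n$. Our supposition rules out $p^\alpha\in S_B$, so $p^\alpha\in S_A$.

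The elements $b$ and $b'$ lie in different $p^\alpha$-classes. By Lemma \ref{lem-shift}, we may translate the class of $b$ so that the new difference $b-b'$ is congruent to $a-a'$ modulo $p^n$. This leaves $S_A$, $S_B$ and all residues modulo $M_1$ unchanged, and the two pairs remain distinct. After doing this for each such prime, we have a tiling with $(a,b)\neq(a',b')$ and $(a-a',M)=(b-b',M)$. This contradicts Theorem \ref{thm-sands}(i).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-slab}]
Part (i) is Theorem \ref{thm-uniform} with $\alpha=n$. Part (ii) is Theorem \ref{thm-tiles}(i) with $s=p^nd$ and $t=p^\gamma d$ for $0\leq\gamma<n$. For (iii), let $h=(p^{n-1},0)$, and let $A_\nu$ consist of the elements of $A$ with $n$-th digit $\nu$. By (i), $a(z+h)\equiv a(z)+p^{n-1}$ mod $p^n$. Hence translation by $h$ takes $A_\nu+B$ to $A_{\nu+1}+B$, with indices modulo $p$.
\end{proof}

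\section{Splitting for spectral pairs}

Let $(A,\Lambda)$ be a spectral pair in $\ZZ_M$ with $|A|=N$. Then $(\Lambda,A)$ is also a spectral pair. Write $\zeta=e^{2\pi i/M}=\omega\eta$, where $\omega$ and $\eta$ have orders $p^n$ and $M_1$, so that $\zeta^{xy}=\omega^{x_py_p}\eta^{\bar x\bar y}$. For $y\in\ZZ_M$, let $\chi_y$ be the character $u\mapsto\eta^{\bar yu}$ of $\ZZ_{M_1}$.

The sum $\widehat\Lambda(y)=\sum_{\lambda\in\Lambda}\zeta^{y\lambda}$ vanishes if and only if $\Phi_s|\Lambda$, where $s$ is the order of $y$. In particular, it vanishes whenever $y$ has the same order as a nonzero element of $A-A$. For the same reason, the notion of a spectral pair does not depend on which primitive root of unity is used.

The vectors $e_\lambda=N^{-1/2}(\zeta^{a\lambda})_{a\in A}$, $\lambda\in\Lambda$, form an orthonormal basis of $\CC^A$. For $X\subset A$ and $Y\subset\Lambda$, let $P_X$ be the coordinate projection onto $\CC^X$, and let $Q_Y$ be the orthogonal projection onto the span of $\{e_\lambda:\lambda\in Y\}$. Define the matrix
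$$
W(X,Y)=\big(\eta^{\bar a\bar\lambda}\big)_{a\in X,\,\lambda\in Y}.
$$
For $W=W(X,Y)$, the $(a,a')$ entry of $WW^*$ is $Y[\chi_{a-a'}]$.

Suppose that $X$ is a $p^r$-class of $A$ and $Y$ is a $p^t$-class of $\Lambda$, with residues $u$ and $w$, and that $r+t\geq n$. Then $(a_p-u)(\lambda_p-w)\equiv0$ mod $p^n$ on $X\times Y$. Hence the block $(\zeta^{a\lambda})_{X\times Y}$ differs from $W=W(X,Y)$ only by unimodular row and column factors, and
\begin{equation}\label{e-block}
WW^*\hbox{ and }N\,P_XQ_YP_X\hbox{ have the same nonzero eigenvalues.}
\end{equation}

Fix $0\leq t\leq n$, let $x=(p^{n-t},0)$, and define a unitary operator $V$ by $Ve_\lambda=\zeta^{x\lambda}e_\lambda$. Its spectral projections are the $Q_Y$, where $Y$ is a $p^t$-class of $\Lambda$. Its powers have matrix entries
\begin{equation}\label{e-entries}
V^r(a,a')=N^{-1}\,\widehat\Lambda(a-a'+rx).
\end{equation}

\begin{lemma}\label{lem-commute}
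If $X$ is a $p^{n-t}$-class of $A$ and $Y$ is a $p^t$-class of $\Lambda$, then $P_XQ_Y$ is an orthogonal projection of rank $|X||Y|/N$.
\end{lemma}

\begin{proof}
If $a\not\equiv a'$ mod $p^{n-t}$, then $a-a'+rx$ has the same order as $a-a'\neq0$, so the entry (\ref{e-entries}) vanishes. Thus $V$ commutes with $P_X$, and so does $Q_Y$. The rank is the trace, and all diagonal entries of $Q_Y$ equal $|Y|/N$.
\end{proof}

If we refine $X$ by one more digit, commutation may fail. The next lemma shows that $\CC^A$ then splits into two invariant subspaces, which correspond to the two alternatives in Lemma \ref{lem-segment}. Each is detected by an eigenvalue.

\begin{lemma}\label{lem-spectral-split}{\bf (Splitting for spectral pairs)}
Let $p$ be odd and $1\leq t\leq n$. Consider the matrices $W=W(X,Y)$, where $X$ is a $p^{n-t+1}$-class of $A$ and $Y$ is a $p^t$-class of $\Lambda$. Let $a,a'\in A$, possibly equal, and let $a-a'$ have order $p^\gamma d$ with $d|M_1$.
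\begin{itemize}
\item[(i)] If no $WW^*$ has eigenvalue $N$, and $\gamma<t$, then $\Phi_{p^td}|\Lambda$.
\item[(ii)] If no $WW^*$ has eigenvalue $N/p$, and $\gamma=t$, then $Y[\chi_{a-a'}]=0$ for every $p^t$-class $Y$ of $\Lambda$.
\end{itemize}
\end{lemma}

\begin{proof}
Say that a matrix has \emph{degree} $k\in\ZZ_p$ if its entry at $(a_1,a_2)\in A\times A$ vanishes unless $a_1-a_2+kx\equiv0$ mod $p^{n-t+1}$. Degrees add under multiplication and change sign under adjoints. Matrices of different degrees have disjoint supports. The matrices of degree $0$ are those that commute with all $P_X$.

Let $p\nmid r$. If $a_1-a_2$ is congruent to neither $0$ nor $-rx$ modulo $p^{n-t+1}$, then $a_1-a_2+rx$ has the same order as $a_1-a_2\neq0$. By (\ref{e-entries}), $V^r$ is therefore the sum of a matrix of degree $0$ and a matrix of degree $r$.

Write $V=V_0+V_1$ accordingly. Since $p$ is odd, $V^2$ has no part of degree $1$, and the degrees $1$ and $-1$ are distinct. Expanding $V^2$ and $V^*V=VV^*=I$, we get
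$$
V_0V_1+V_1V_0=0,\qquad V_0^*V_1=0,\qquad V_0V_1^*=0,\qquad V_0^*V_0+V_1^*V_1=I.
$$
By the last two identities, $V_0^*V_0$ and $V_1^*V_1$ are complementary orthogonal projections, onto $\cale=\ker V_1$ and $\calf=\ker V_0$ respectively. They have degree $0$, so each $P_X$ preserves $\cale$ and $\calf$. By the second identity, $V_0$ and $V_1$ have orthogonal ranges. The first identity then forces $V_0V_1=V_1V_0=0$. It follows that $V$ also preserves $\cale$ and $\calf$, acting as $V_0$ on $\cale$ and as $V_1$ on $\calf$.

(i) On $\cale$, the operators $V$ and $P_X$ commute. If $\cale\neq0$, some nonzero vector is fixed by both $P_X$ and $Q_Y$, for suitable $X$ and $Y$. By (\ref{e-block}), $N$ is then an eigenvalue of $WW^*$. So the assumption gives $\cale=0$, that is, $V_0=0$. Since $\gamma<t$, we have $a\equiv a'$ mod $p^{n-t+1}$, and hence $V(a,a')=V_0(a,a')=0$. As $a-a'+x$ has order $p^td$, the claim follows from (\ref{e-entries}).

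(ii) Suppose that $\calf\neq0$. On $\calf$ we have $V^p=V_1^p$, which has degree $0$. So there is a nonzero $w\in\calf$ with $P_Xw=w$ and $V^pw=\mu^pw$, for some $X$ and some $p^t$-th root of unity $\mu$. The spectral projection of $V$ for $\mu$ is
$$
Q_Y=p^{-t}\sum_{r=0}^{p^t-1}\mu^{-r}V^r.
$$
We have $P_XV^rw=P_XV_1^rw=0$ unless $p|r$. Hence $P_XQ_YP_Xw=w/p$, contrary to (\ref{e-block}) and the assumption.

Therefore $\calf=0$ and $V_1=0$, so that $V$ and all $Q_Y$ have degree $0$. Since $\gamma=t$, we have $p^{n-t}\parallel a-a'$. Thus $Q_Y(a,a')=0$, and this entry is a unimodular multiple of $N^{-1}Y[\chi_{a-a'}]$.
\end{proof}

\section{Spectral reductions}

We keep the notation of the last section, and write $N=p^vN_1$ with $p\nmid N_1$. Define two subsets of $\{1,\dots,n\}$ by
$$
T=\{t:\ \Phi_{p^t}|\Lambda\},\qquad T'=\{t:\ \Phi_{p^{n+1-t}}|A\}.
$$
For $0\leq r,t\leq n$, let
$$
\kappa(r,t)=|T\cap[1,r]|+|T'\cap[t+1,n]|.
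$$

\begin{lemma}\label{lem-bounds}
Let $p$ be any prime.
\begin{itemize}
\item[(i)] If $X$ is a $p^{n-r}$-class of $A$ and $Y$ is a $p^t$-class of $\Lambda$, then the operator norm of $W(X,Y)$ satisfies $\|W(X,Y)\|^2\leq M_1p^{\kappa(r,t)}$.
\item[(ii)] For $0\leq t\leq n$, we have $N\leq M_1p^{\kappa(t,t)}$ and $\kappa(t,t)\leq v$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) If $a,a'\in X$ are distinct and $\bar a=\bar a'$, then $a-a'$ has order $p^j$ with $j\in T\cap[1,r]$. So the elements of $X$ with a given $\bar a$ are distinguished by their digits in $|T\cap[1,r]|$ fixed positions, and there are at most $p^{|T\cap[1,r]|}$ of them. In the same way, at most $p^{|T'\cap[t+1,n]|}$ elements of $Y$ have a given $\bar\lambda$.

The Fourier matrix of $\ZZ_{M_1}$ has squared norm $M_1$, and $W(X,Y)$ is obtained from it by deleting and repeating rows and columns. Using each row, or each column, at most $k$ times multiplies the squared norm by at most $k$. This gives the bound.

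(ii) Take $r=t$. For nonempty $X$ and $Y$, Lemma \ref{lem-commute} and (\ref{e-block}) give $\|W(X,Y)\|^2=N$. So the first inequality follows from (i).

For the second, start with $\Lambda$ and pass to a child $t$ times. At a step $j\in T$ all children have the same size, by Lemma \ref{lem-cyclo}, so the valuation of the size drops by $1$. At any other step, we can choose a child for which it does not increase. This gives a $p^t$-class $Y$ with $v_p(|Y|)\leq v-|T\cap[1,t]|$. Similarly, $A$ has a $p^{n-t}$-class $X$ with $v_p(|X|)\leq v-|T'\cap[t+1,n]|$. By Lemma \ref{lem-commute}, $N$ divides $|X||Y|$. Hence $v\leq2v-\kappa(t,t)$.
\end{proof}

\begin{proposition}\label{prop-uniform}{\bf (Uniform splitting for spectral pairs)}
Let $p$ be odd, and assume that $v=0$ or $pN_1>M_1$. Then $T=T'$ and $|T|=v$. Moreover, if $a,a'\in A$ and $a-a'$ has order $p^\gamma d$ with $d|M_1$, then:
\begin{itemize}
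\item[(i)] $\Phi_{p^td}|\Lambda$ for all $t\in T$ with $t>\gamma$;
\item[(ii)] if $\gamma\geq1$ and $\gamma\notin T$, then $Y[\chi_{a-a'}]=0$ for every $p^\gamma$-class $Y$ of $\Lambda$.
\end{itemize}
\end{proposition}

\begin{proof}
If $pN_1>M_1$, then $N>M_1p^{v-1}$. Under either assumption, Lemma \ref{lem-bounds}(ii) therefore gives $\kappa(t,t)=v$ for all $t$. Comparing consecutive values of $t$, we get $T=T'$. Taking $t=n$, we get $|T|=v$.

(i) Let $t\in T$. Then $v\geq1$, so that $N>M_1p^{v-1}$. Since $\kappa(t-1,t)=v-1$, Lemma \ref{lem-bounds}(i) shows that every matrix $W$ in Lemma \ref{lem-spectral-split} has $\|W\|^2<N$. Now apply part (i) of that lemma.

The same argument applies to the pair $(\Lambda,A)$. It shows that if $\lambda,\lambda'\in\Lambda$ and $\lambda-\lambda'$ has order $p^{\gamma'}d'$ with $d'|M_1$, then
\begin{equation}\label{e-dual}
\Phi_{p^{n+1-j}d'}|A\quad\hbox{for all }j\in T\hbox{ with }n+1-j>\gamma'.
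\end{equation}

(ii) Let $1\leq t\leq n$ with $t\notin T$. By Lemma \ref{lem-spectral-split}(ii), it suffices to show that $N/p$ is not an eigenvalue of $WW^*$, where $W=W(X,Y)$, $X$ is a $p^{n-t+1}$-class of $A$, and $Y$ is a $p^t$-class of $\Lambda$. Suppose that it is. Put
$$
J=\{j\in T:\ j>t\},\qquad J'=\{n+1-j:\ j\in T,\ j<t\},
$$
so that $|J|+|J'|=v$. Let $W_1=W(X,Y^J)$.

For $a_1,a_2\in X$, the $p$-part of the order of $a_1-a_2$ is less than $p^t$. By (i) and Lemma \ref{lem-thin}, we have $Y[\chi_{a_1-a_2}]=p^{|J|}Y^J[\chi_{a_1-a_2}]$. Thus $WW^*=p^{|J|}W_1W_1^*$, and $N/p^{|J|+1}$ is an eigenvalue of $W_1^*W_1$.

The entries of $W_1^*W_1$ are the numbers $X[\chi_{\lambda'-\lambda}]$ with $\lambda,\lambda'\in Y^J$. The $p$-part of the order of $\lambda'-\lambda$ is at most $p^{n-t}$, and all elements of $J'$ exceed $n-t+1$. By (\ref{e-dual}) and Lemma \ref{lem-thin}, each entry is $p^{|J'|}$ times an algebraic integer. It follows that $N/p^{|J|+|J'|+1}=N_1/p$ is an algebraic integer, a contradiction.
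\end{proof}

\begin{proposition}\label{prop-reduction}{\bf (Removing a prime)}
Let $M=p^nM_1$ and $N=p^vN_1$, with $p\nmid M_1N_1$. Assume that one of the following holds:
\begin{itemize}
\item[(a)] $p$ is odd and $v=0$;
\item[(b)] $p$ is odd and $pN_1>M_1$;
\item[(c)] $N_1\geq M_1$.
\end{itemize}
Then $U(M_1,N_1)$ implies $U(M,N)$.
\end{proposition}

\begin{proof}
Let $(A,\Lambda)$ be a spectral pair with $|A|=N$. We construct a tiling complement of $A$ that depends only on $\Lambda$. Let
$$
B_0=\Big\{\sum_{t\in\{1,\dots,n\}\setminus T}c_tp^{n-t}:\ 0\leq c_t<p\Big\}\subset\ZZ_{p^n}.
$$
Then $|B_0|=p^{n-|T|}$, and each difference of two elements of $B_0$ has order $p^\gamma$ with $\gamma\notin T$.

In case (c), Lemma \ref{lem-bounds}(ii) with $t=n$ gives $N\leq M_1p^{|T|}\leq N_1p^v=N$. Hence $|A||B_0|=M$. A nonzero difference $a-a'$ with $\bar a=\bar a'$ has order $p^\gamma$ with $\gamma\in T$. So the sum $A+(B_0\times\{0\})$ is direct, and it is a tiling.

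In cases (a) and (b), Proposition \ref{prop-uniform} applies. For $z\in\ZZ_{p^n}$, define
$$
A_z=\{a\in A:\ z-a_p\in B_0\}.
$$
Let $\Lambda^T$ be the thinned set defined before Lemma \ref{lem-thin}. That lemma, with trivial $\chi$, gives $|\Lambda^T|=N_1$. We claim that the rows of $W(A_z,\Lambda^T)$ are orthogonal.

Let $a,a'\in A_z$ be distinct. Then $a-a'$ has order $p^\gamma d$ with $d|M_1$ and $\gamma\notin T$. The set $Y=\Lambda^{T\cap[1,\gamma]}$ is a union of $p^\gamma$-classes of $\Lambda$. By Proposition \ref{prop-uniform}(i) and Lemma \ref{lem-thin},
$$
Y[\chi_{a-a'}]=p^{|T\cap[\gamma+1,n]|}\,\Lambda^T[\chi_{a-a'}].
$$
If $\gamma\geq1$, the left side is zero by Proposition \ref{prop-uniform}(ii). If $\gamma=0$, it equals $\widehat\Lambda(a-a')=0$. This proves the claim.

It follows that $|A_z|\leq N_1$. But the average of $|A_z|$ over $z$ is $N|B_0|/p^n=N_1$, so $|A_z|=N_1$ for all $z$. Thus $W(A_z,\Lambda^T)$ is a square matrix with nonzero orthogonal rows, and in particular it has no repeated rows or columns. Hence $A_z$ and $\Lambda^T$ project injectively to $\ZZ_{M_1}$, and their images form a spectral pair.

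The image of $\Lambda^T$ depends only on $\Lambda$. By $U(M_1,N_1)$, there is a set $B_1$, depending only on $\Lambda$, that tiles $\ZZ_{M_1}$ with the image of every $A_z$. The representations of $(z,y)$ as a sum in $A+(B_0\times B_1)$ correspond to the solutions of $y=\bar a+b_1$ with $a\in A_z$ and $b_1\in B_1$. There is exactly one solution, so $A\oplus(B_0\times B_1)=\ZZ_M$.
\end{proof}

\section{Proof of Theorem \ref{thm-spectral} and its corollaries}

\begin{proof}[Proof of Theorem \ref{thm-spectral}]
Fix $N=p^vN_1$ with $p\nmid N_1$. Write $M_1=M_2M_3$, where $M_3$ is the largest odd divisor of $M_1$ that is coprime to $N$. Then $(M_2,M_3)=1$. Applying Proposition \ref{prop-reduction}(a) to each prime factor of $M_3$ in turn, we see that it suffices to prove $U(p^nM_2,N)$.

The modulus $M_2$ inherits property (U) from $M_1$. Indeed, a spectral pair $(A,\Lambda)$ in $\ZZ_{M_2}$ gives the spectral pair $(A\times\{0\},\Lambda\times\{0\})$ in $\ZZ_{M_2}\times\ZZ_{M_3}$. A common complement there, intersected with $\ZZ_{M_2}\times\{0\}$, is a common complement in $\ZZ_{M_2}$.

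Every odd prime factor of $M_2$ divides $N_1$. Therefore
$$
M_2/N_1\leq D^*(M_2)\leq D^*(M_1)<p.
$$
If $p$ is odd, we conclude by Proposition \ref{prop-reduction}(b). If $p=2$, then $D^*(M_1)=1$, and we conclude by Proposition \ref{prop-reduction}(c).

Thus spectral sets in $\ZZ_M$ tile. Conversely, a tile satisfies (T1) and (T2), and so it is spectral by \cite[Theorem 1.5]{L}.
\end{proof}

For the corollaries we use the theorem of Song and Wang \cite[Theorem 1]{SW}: \emph{for distinct primes $p,q$ and all $a,b\geq1$, every spectral subset of $\ZZ_{p^aq^b}$ tiles that group.} Only the next lemma relies on it. To upgrade it to (U), we use the familiar device of stacking sets with a common spectrum (compare \cite{FMM}).

\begin{lemma}\label{lem-two}
If $M$ has at most two distinct prime factors, then $M$ has property (U).
\end{lemma}

\begin{proof}
The case $M=1$ is trivial, and prime powers are covered by Theorem \ref{thm-spectral} with $M_1=1$. Let $M=p^aq^b$ with $a,b\geq1$, and let $(A,\Lambda)$ and $(A',\Lambda)$ be spectral pairs with $|\Lambda|=N$. By \cite{SW}, $A$ and $A'$ are tiles. We claim that $S_A=S_{A'}$.

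Choose representatives in $\{0,\dots,M-1\}$, and define subsets of $\ZZ_{pM}$ by
$$
C=pA\cup\bigcup_{i=1}^{p-1}(pA'+i),\qquad \Gamma=\Lambda+\{0,M,\dots,(p-1)M\}.
$$
Then $(C,\Gamma)$ is a spectral pair. Two columns with different $\lambda$ are orthogonal on each of the $p$ pieces of $C$. Two distinct columns with the same $\lambda$ have inner product $N\sum_{i=0}^{p-1}\rho^i=0$, where $\rho$ has order $p$.

By \cite{SW}, $C$ tiles $\ZZ_{pM}$. By Theorem \ref{thm-sands}(ii), $S_C$ contains $v_p(N)+1$ powers of $p$. For $1\leq\alpha\leq a$, Lemma \ref{lem-cyclo} shows that $p^{\alpha+1}\in S_C$ if and only if $p^\alpha\in S_A\cap S_{A'}$. Hence $S_A\cap S_{A'}$ contains at least $v_p(N)$ powers of $p$, and these must be all the powers of $p$ in either set. The same argument applies to $q$, and the claim follows.

Finally, as in \cite{CM}, a tile $A$ has a complement determined by $S_A$. Let $B$ consist of those $x\in\ZZ_M$ whose $\alpha$-th digit in the $\ell$ direction is $0$ for every prime power $\ell^\alpha\in S_A$. Then $|A||B|=M$. By Theorem \ref{thm-tiles}(ii) with $b=b'$, each nonzero $y\in A-A$ satisfies $\ell^{\alpha-1}\parallel y$ for some $\ell^\alpha\in S_A$. No element of $B-B$ does, so $A\oplus B=\ZZ_M$.
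\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-moduli}]
By Theorem \ref{thm-spectral} and induction on $L$, it suffices to prove (U) for $M_0$. If $M_0$ has at most two prime factors, this is Lemma \ref{lem-two}.

Otherwise, write $M_0=p^nm$ with $m$ square-free and $p\nmid m$. A square-free number has $D^*=1$ if it is odd, and $D^*=2$ if it is even. Starting from $1$, we adjoin the prime factors of $m$ in increasing order, and then adjoin $p^n$. The size condition of Theorem \ref{thm-spectral} holds at each step, since an odd prime exceeds $2$, and the prime $2$ is only adjoined to an odd square-free number.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-size}]
Let $N=|A|$. By Proposition \ref{prop-reduction}(a), in proving $U(M,N)$ we may remove from $M$ all odd primes that do not divide $N$. Under either hypothesis, at most two primes remain, and Lemma \ref{lem-two} applies.
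\end{proof}

\end{document}
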